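# Central extensions of differential graded algebras and the Levi-Civita theorem for degenerate metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid obtained the Levi-Civita connection from a codifferential $\delta$ with $\delta^2$ tensorial, and explained his formula by constructing central extensions of differential graded algebras (DGAs). We prove converses to these results and complete them to classifications.

- A possibly degenerate cometric on a manifold has such a codifferential, or equivalently a Levi-Civita covariant derivative, exactly when the module generated by its gradients is involutive.
- For every DGA, commutative or not, Majid's quantum Koszul formula is the first-order term of an equivalence between two deformation problems.
- Every central extension of the forms on a manifold, or of the Kähler forms of any commutative algebra, is flat and is given by that formula.
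- Extensions of a manifold's forms by several 1-forms correspond to Poisson-commuting quadratic Hamiltonians.

## 1. Setting and results

### 1.1 Definitions

The ground field $k$ has characteristic different from 2. DGAs are unital and non-negatively graded, and $[\ ,\ ]$ is the graded commutator.

A DGA $\Omega$ is of *classical type* if $A=\Omega^0$ is commutative, $\Omega^1=A\,dA$ and $\Omega=\Lambda_A\Omega^1$. Examples are the forms $\Omega(M)$ on a smooth second countable manifold and the Kähler forms of a commutative algebra.

For such $\Omega$, a *cometric* is any symmetric $A$-bilinear map $g:\Omega^1\times\Omega^1\to A$. For $\omega\in\Omega^1$, let $i_\omega$ be the degree $-1$ derivation extending $g(\omega,\cdot)$. Put
$$X_\omega=g(\omega,d\,\cdot),\qquad \mathcal F_g=\{X_\omega:\omega\in\Omega^1\}\subset \operatorname{Der}A,$$
$$(\omega_1\cdots\omega_m)\perp_g\eta=\sum_j(-1)^{j-1}\omega_1\cdots\widehat{\omega_j}\cdots\omega_m\, i_{\omega_j}\eta .$$
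For a linear map $\delta$ of degree $-1$, put $L_\delta(\omega,\eta)=\delta(\omega\eta)-(\delta\omega)\eta-(-1)^{|\omega|}\omega\,\delta\eta$.

We call $\delta$ a *codifferential for $g$* if $\delta(a\eta)=a\,\delta\eta+i_{da}\eta$ for all $a\in A$. In that case
$$\nabla^\delta_\omega\eta=\tfrac12\big(L_\delta(\omega,\eta)+i_\omega d\eta+d\,i_\omega\eta+d\omega\perp_g\eta\big),\qquad\omega\in\Omega^1,\tag{1}$$
is a *covariant derivative* [M, Thm 3.18]. This means that it is $A$-linear in $\omega$ and satisfies $\nabla_\omega(a\eta)=a\nabla_\omega\eta+X_\omega(a)\eta$.

The torsion and non-metricity of a covariant derivative are the $A$-trilinear forms on $\Omega^1$ given by
$$T(\omega,\eta,\zeta)=g(\omega,\nabla_\eta\zeta)-g(\eta,\nabla_\omega\zeta)-i_\omega i_\eta d\zeta,$$
$$Q(\omega,\eta,\zeta)=X_\omega\, g(\eta,\zeta)-g(\nabla_\omega\eta,\zeta)-g(\eta,\nabla_\omega\zeta).$$
We call $\nabla$ *Levi-Civita* if $T=Q=0$.

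A *base* is a graded-commutative DGA $R$ with $R^0=k$ that is finite-dimensional in each degree. Write $R^+$ for its positive-degree part. An *$R$-deformation* of a DGA $\Omega$ consists of:

- a DGA $E$;
- a DGA map $R\to E$ with graded-central image, making $E$ a free graded $R$-module;
- an identification $E/R^+E=\Omega$.

Isomorphisms are $R$-linear and induce the identity on $\Omega$. A deformation is *flat* if $E\to\Omega$ has a section commuting with $d$. Equivalently, $E$ can be presented on $R\otimes\Omega$ with undeformed differential. We assume no continuity, locality or filtration.

A *central extension* is a deformation over $k[\theta]$, where $|\theta|=1$ and $d\theta=0$. After choosing a linear section, it is described by a *cocycle* $(\Delta,[\![\ ,\ ]\!])$:
$$\omega\cdot\eta=\omega\eta+\tfrac12\theta[\![\omega,\eta]\!],\qquad d_E\omega=d\omega+\tfrac12\theta\Delta\omega .$$
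Our $\theta$ is $-\lambda\theta'$ in [M]. Two cocycles give isomorphic extensions exactly when they differ by some $(d\delta+\delta d,L_\delta)$ [M, Lemma 3.3]. A cocycle is *cleft* if $[\![A,\cdot\,]\!]=0$.

### 1.2 Previous results

Majid [M] proves the following.

- **Theorem 2.8, the main result.** If $\delta^2$ is $A$-linear, then $\nabla^\delta$ is Levi-Civita. If $g$ is also nondegenerate, $\nabla^\delta$ acts by derivations. Existence of such a $\delta$ is shown for invertible $g$ (Prop. 2.9).
- **Theorem 3.12 and its proof, the quantum Koszul formula.** Let $\perp$ be a bilinear map of degree $-2$ on a possibly noncommutative $\Omega$ such that
$$(-1)^{|\eta|}(\omega\eta)\perp\zeta+(\omega\perp\eta)\zeta=\omega\perp(\eta\zeta)+(-1)^{|\omega|+|\eta|}\omega(\eta\perp\zeta).\tag{2}$$
Then $(0,\kappa_\perp)$ is a cocycle, where
$$\kappa_\perp(\omega,\eta)=\omega\perp d\eta-(-1)^{|\omega|}d\omega\perp\eta-(-1)^{|\omega|}d(\omega\perp\eta).$$
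The extension lifts to first order in $d\theta$ (Prop. 3.21). The map $\perp_g$ satisfies (2) (Thm 3.18), and we write $\kappa_g$ for its $\kappa_\perp$.

These are sufficient conditions and constructions. They are discussed and applied in [M2, MW]. Related calculi arise from Itô's formula [DT, ABN].

Ševera [S] showed that *filtered* deformations of the forms on a supermanifold correspond to odd Poisson structures, through $[f,dh]=\{f,h\}$.

Moučka and Rubio [MR] study cometrics that are parallel along $\mathcal F_g$ for an ordinary torsion-free connection. In that setting, involutivity of $\mathcal F_g$ is necessary but not sufficient.

### 1.3 New results

The first theorem is the sharp form of Majid's main theorem.

**Theorem A.** *Let $\Omega$ be of classical type and let $g$ be a cometric.*

1. *For any codifferential $\delta$ for $g$, the following are equivalent: $\nabla^\delta$ is torsion-free; $\nabla^\delta$ is Levi-Civita; $\delta^2:\Omega^2\to A$ is $A$-linear.*
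2. *If $\Omega^1$ is finitely generated projective, the following are equivalent:*
   - *(a) $g$ has a Levi-Civita covariant derivative;*
   - *(b) $[\mathcal F_g,\mathcal F_g]\subset\mathcal F_g$;*
   - *(c) $g$ has a codifferential $\delta$ with $\delta^2$ $A$-linear on all of $\Omega$.*

   *When these hold, $\delta$ can be chosen of order at most two. Every $\nabla^\delta_\omega$ is then a derivation of $\Omega$, however degenerate $g$ is.*
3. *If $\Omega=\Omega(M)$ and $\mathcal F_g$ is involutive and projective, one can also arrange $\delta^2=0$. Projectivity holds if $g$ has constant rank or is nondegenerate on a dense set.*

For the next two theorems, let $W_\infty=k[\theta,u]$ be the free graded-commutative algebra with $|\theta|=1$, $|u|=2$ and $d\theta=u$. Let $W_n=W_\infty/(\theta u^n,u^{n+1})$. Majid's extensions with $d\theta\ne0$ are $W_1$-deformations.

Put $S_n=k[u]/(u^{n+1})$ and $S_\infty=k[u]$. A *graded $S_n$-deformation* is defined like a deformation, with all differentials forgotten.

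**Theorem B.** *Let $\Omega$ be any DGA and let $1\le n\le\infty$. Then $E\mapsto E/\theta E$ is an equivalence from the groupoid of $W_n$-deformations of $\Omega$ to the groupoid of graded $S_n$-deformations of its underlying algebra.*

*The inverse sends a product $\sum_j u^jm_j$ on $S_n\otimes\Omega$ to $W_n\otimes\Omega$, with undeformed differential and product*
$$\omega\cdot\eta=\sum_{j\ge0}u^jm_j(\omega,\eta)+\theta\sum_{j\ge1}u^{j-1}\Big(m_j(d\omega,\eta)+(-1)^{|\omega|}m_j(\omega,d\eta)-d\,m_j(\omega,\eta)\Big).\tag{3}$$
*In particular, a central extension has a cocycle $(0,\kappa_\perp)$ with $\perp$ satisfying (2) if and only if it lifts to $W_1$.*

Now let $E$ be an $R$-deformation of a DGA of classical type, and let $\theta_\alpha$ be a basis of $R^1$. By Lemma 2 below, there are cometrics $g_\alpha$ such that, in $E$,
$$[da,b]=\sum_\alpha\theta_\alpha\,g_\alpha(da,db)\qquad(a,b\in A).$$
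We call $(g_\alpha)$ the *symbol* of $E$.

Let $K$ be the kernel of the map from the Kähler differentials $\Omega^1_{A/k}$ onto $\Omega^1$. We use the condition
$$\operatorname{Hom}_A(K,A)=0.\tag{H}$$
It holds trivially for the Kähler forms of every commutative algebra, singular or not. It also holds for $\Omega(M)$. Indeed, $\Omega^1(M)$ is projective, so a functional on $K$ extends to $\Omega^1_{A/\mathbb R}$. The extension is a derivation of $C^\infty(M)$, hence a vector field, and so it vanishes on $K$.

**Theorem C.** *Let $\Omega$ be of classical type.*

1. *For $1\le n\le\infty$, the symbol is a bijection from isomorphism classes of $W_n$-deformations to cometrics.*
2. *Under (H), the same holds for central extensions. Every central extension is flat and lifts uniquely to $W_\infty$.*
3. *Under (H), every cocycle equals $(d\delta+\delta d,\ L_\delta+\kappa_g)$ for a unique cometric $g$ and a unique linear map $\delta$ of degree $-1$. It is cleft exactly when $\delta$ is a codifferential for $g$. In that case $\frac12[\![\omega,\cdot\,]\!]=\nabla^\delta_\omega$ for $\omega\in\Omega^1$.*

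**Theorem D.** *Let $R$ be any real base, and put $H_\alpha(p)=\frac12g_\alpha(p,p)$ on $T^*M$. The symbol is a bijection from isomorphism classes of $R$-deformations of $\Omega(M)$ onto the solutions of*
$$\sum_{\alpha,\beta}\theta_\alpha\theta_\beta\otimes\{H_\alpha,H_\beta\}=0\quad\text{in }R^2\otimes C^\infty(T^*M).\tag{4}$$
*Every such deformation is flat. In particular, extensions by $r$ independent closed central 1-forms correspond to $r$-tuples of pairwise Poisson-commuting quadratic Hamiltonians.*

Equation (4) says that the symbol is an odd Poisson bracket on $R\otimes C^\infty(M)$. The mechanism in Theorem D is therefore Ševera's, and for an exterior algebra $R$ the existence part can be extracted from [S]. What Theorem D adds is completeness without a filtration hypothesis, arbitrary bases with relations and differential, and flatness. We give an independent proof.

## 2. Proof of Theorem A

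Write $(a,b)=g(da,db)$, $X_a=X_{da}$ and $i_a=i_{da}$. For 1-forms put $\langle\omega,\eta\rangle=L_\delta(\omega,\eta)$. This bracket is skew and satisfies $\langle\omega,a\eta\rangle=a\langle\omega,\eta\rangle+X_\omega(a)\eta$. Hence
$$\Phi(\omega,\eta)=X_{\langle\omega,\eta\rangle}-[X_\omega,X_\eta]$$
is skew and $A$-bilinear.

**Part 1.** Put $\sigma_a=[\delta^2,a]=\delta i_a+i_a\delta$. This operator is $A$-linear, because $[\sigma_a,b]=i_bi_a+i_ai_b=0$. So $\delta^2$ is $A$-linear on $\Omega^2$ exactly when all $\sigma_{abc}:=\sigma_a(db\,dc)$ vanish.

We have
$$\delta i_a(db\,dc)=(a,b)\,\delta dc-(a,c)\,\delta db+X_c(a,b)-X_b(a,c),$$
$$i_a\delta(db\,dc)=g(da,\langle db,dc\rangle)+(a,c)\,\delta db-(a,b)\,\delta dc .$$
Adding these gives
$$\sigma_{abc}=\Phi(db,dc)(a).\tag{5}$$
By (1), $2\nabla^\delta_{db}dc=\langle db,dc\rangle+d(b,c)$. Thus (5) is a Koszul formula with an error term:
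$$2g(da,\nabla^\delta_{db}dc)=X_a(b,c)+X_b(a,c)-X_c(a,b)+\sigma_{abc}.$$
Evaluate $T$ and $Q$ on $(da,db,dc)$ and use $\sigma_{abc}=-\sigma_{acb}$. This gives
$$2T_{abc}=\sigma_{abc}+\sigma_{bca},\qquad 2Q_{abc}=\sigma_{bca}-\sigma_{cab}.$$
The first identity implies $\sigma_{abc}=T_{abc}-T_{bca}+T_{cab}$. Since exact forms generate $\Omega^1$, we conclude that $T=0$ exactly when all $\sigma_{abc}$ vanish, and that then $Q=0$.

**Part 2.** Part 1 gives (c)⇒(a).

For (a)⇒(b), the identities $T=Q=0$ give
$$g(\nabla_{da}db-\nabla_{db}da,\,dc)=X_a(b,c)-X_b(a,c)=[X_a,X_b]c .$$
So $[X_a,X_b]\in\mathcal F_g$. The $X_a$ generate $\mathcal F_g$, which proves (b).

Now assume (b). Recall that an operator $D$ on $\Omega$ has order at most two if $[[[D,x],y],z]=0$ for all multiplication operators $x,y,z\in\Omega$. By induction on degree, such an operator is zero if it vanishes on $\Omega^{\le2}$.

Choose dual bases $e^\mu\in\Omega^1$ and $v_\mu\in\operatorname{Hom}_A(\Omega^1,A)$. Let $\iota_\mu$ be contraction with $v_\mu$. A connection on the projective module $\Omega^1$ gives degree zero derivations $\nabla^0_\mu$ of $\Omega$ extending $a\mapsto v_\mu(da)$. Then
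$$\delta_0=\sum_\mu i_{e^\mu}\nabla^0_\mu$$
has order at most two and satisfies $[\delta_0,a]=i_{da}$. So it is a codifferential for $g$; this step does not use (b).

For an $A$-linear map $P:\Omega^2\to\Omega^1$, put
$$\widehat P=\tfrac12\sum_{\mu,\nu}P(e^\mu e^\nu)\,\iota_\nu\iota_\mu .\tag{6}$$
This operator is $A$-linear, of degree $-1$ and of order at most two. It vanishes on $\Omega^{\le1}$ and equals $P$ on $\Omega^2$. Adding it to a codifferential therefore adds $P(\omega\eta)$ to $\langle\omega,\eta\rangle$.

By (b), the map $\Phi$ of $\delta_0$ takes values in $\mathcal F_g$. Since $\Omega^2$ is projective, there is a $P$ with $X_{P(\omega\eta)}=\Phi(\omega,\eta)$. This lifting is the standard way to obtain almost Lie algebroids from singular foliations; see [LLS, §3].

For $\delta=\delta_0-\widehat P$ we have $\Phi=0$. By (5) and degree, $\sigma_a$ vanishes on $\Omega^{\le2}$. It has order at most two, being the commutator of $\delta$ with a derivation. Hence $\sigma_a=0$, which is (c).

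Finally, $L_\delta(\omega,\cdot)=[\delta,\omega]-\delta(\omega)$ has order at most one and kills $1$, so it is a derivation. The other terms of (1) also sum to a derivation.

**Part 3.** By projectivity, $\Omega^1\cong\mathcal F_g\oplus\mathcal N$, where $\mathcal N=\ker(\omega\mapsto X_\omega)$. Since $g$ is symmetric, $\mathcal N$ is the annihilator of $\mathcal F_g$. The Lie derivative along $X\in\mathcal F_g$ therefore preserves $\mathcal N$, and on $\mathcal N$ it is $A$-linear in $X$. The semidirect product $\mathcal F_g\ltimes\mathcal N$ makes $T^*M$ a Lie algebroid with anchor $\omega\mapsto X_\omega$.

We use Xu's theorem [X]: for a Lie algebroid $L$, square-zero generators of the Gerstenhaber algebra $\Gamma(\Lambda L)$ correspond to flat $L$-connections on $\Lambda^{\rm top}L$.

Every real line bundle has a flat ordinary connection, which we pull back along the anchor. With the sign chosen so that $L_\delta(\omega,a)=X_\omega(a)$, the resulting generator is a codifferential for $g$ of order at most two, and $\delta^2=0$.

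If $g$ has constant rank, $\mathcal F_g$ is the module of sections of a subbundle. If $g$ is nondegenerate on a dense set, $\mathcal F_g\cong\Omega^1$. In both cases $\mathcal F_g$ is projective. ∎

## 3. Proof of Theorem B

**Lemma 1 (graded Nakayama).** *Let $f:P\to P'$ be a map of non-negatively graded $R$-modules. If $f$ is surjective modulo $R^+$, it is surjective. If $f$ is bijective modulo $R^+$ and $P'$ is free, it is bijective.*

*Proof.* A non-negatively graded module $Z$ with $Z=R^+Z$ is zero, as one sees in its lowest degree. Apply this to the cokernel. In the second case the kernel is a direct summand, so the same argument applies to it. ∎

Let $C$ be a graded $S_n$-deformation with projection $\pi:C\to\Omega$. Adjoin a graded-central element $\varepsilon$ of degree $-1$, and give $C[\varepsilon]$ the differential $\partial(x+\varepsilon y)=y$. Define
$$F(C)=\{x+\varepsilon y:\ \pi y=d\pi x\}\subset C[\varepsilon].$$
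The product in $C[\varepsilon]$ is
$$(x+\varepsilon y)(x'+\varepsilon y')=xx'+\varepsilon\big(yx'+(-1)^{|x|}xy'\big).$$
So the Leibniz rule for $d$ makes $F(C)$ a subalgebra, and $d^2=0$ makes it $\partial$-stable. Its degree $-1$ part is zero because $\pi$ is injective in degree zero. The assignment $\theta\mapsto\varepsilon u$, $u\mapsto u$ is a DGA map $W_n\to F(C)$ with graded-central image.

Write $C=S_n\otimes\Omega$ with product $*=\sum u^jm_j$, and extend $d$ linearly over $S_n$. Put $s(x)=x+\varepsilon\,dx$. Then
$$F(C)=s(C)\oplus\varepsilon uC,\qquad \theta\, s(x)=\varepsilon ux,\qquad\partial s=sd .$$
Thus $s$ extends to an isomorphism $W_n\otimes\Omega\to F(C)$ of differential $W_n$-modules. In particular, $F(C)$ is a $W_n$-deformation and $F(C)/\theta F(C)=C$. Moreover,
$$s(\omega)s(\eta)=s(\omega*\eta)+\varepsilon\big(d\omega*\eta+(-1)^{|\omega|}\omega*d\eta-d(\omega*\eta)\big).$$
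The $u^0$ term of the bracket vanishes by the Leibniz rule, so this is (3).

Conversely, let $E$ be a $W_n$-deformation. Then $C=E/\theta E$ is a graded $S_n$-deformation. The map
$$E\to F(C),\qquad e\mapsto\bar e+\varepsilon\,\overline{de},$$
is a DGA map. It sends $\theta$ to $\varepsilon u$ and $u$ to $u$, and it induces the identity on $\Omega$. By Lemma 1 it is an isomorphism. Both identifications are natural, which proves the equivalence.

For $n=1$, write $m_1(\omega,\eta)=\frac12(-1)^{|\omega|}\,\omega\perp\eta$. Associativity of $*$ is exactly (2). Since $1\perp1=0$ by degree, (2) also forces $1$ to be a unit for $*$. Modulo $u$, formula (3) becomes $\omega\eta+\frac12\theta\kappa_\perp(\omega,\eta)$. This proves the last assertion. ∎

Majid also normalises $\perp$ to vanish when either argument is in $A$. This can be arranged exactly when $C\to\Omega$ has an $A$-bimodule section.

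## 4. Proof of Theorem C

**Lemma 2.** *Let $\Omega$ be of classical type and let $R$ be any base.*

1. *The symbol of an $R$-deformation is a well-defined tuple of cometrics.*
2. *There is at most one isomorphism between two $R$-deformations.*
3. *Under (H), two $R$-deformations with the same symbol are isomorphic.*

*Proof.* (1) We have $E^0=A$, and the kernel of $E^1\to\Omega^1$ is $R^1\otimes A$, which commutes with $A$. So for a lift $\tilde\omega$ of $\omega\in\Omega^1$, the element $[\tilde\omega,b]\in R^1\otimes A$ depends only on $\omega$, and depends on it $A$-linearly. Differentiating $ab=ba$ gives $[da,b]=[db,a]$. Hence $[da,b]$ also depends $A$-linearly on $db\in\Omega^1$, and it is symmetric.

(2) By Lemma 1, $E$ is generated by $R$, $A$ and $dA$. An isomorphism is prescribed on these.

(3) Let $\Omega_{\rm un}$ be the universal DGA on $A$, and let $N=\ker(\Omega^1_{\rm un}\to\Omega^1)$.

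First, $\Omega_{\rm un}/(N,dN)=\Omega$. Indeed, the quotient is generated by its components $A$ and $\Omega^1$. In it $A$ is central, and $[da,db]=-d[da,b]=0$. So it receives a map from $\Lambda_A\Omega^1$ inverse to the projection.

The canonical DGA map $R\otimes\Omega_{\rm un}\to E$ restricts to a bimodule map $\varphi:N\to R^1\otimes A$. Let $E_\varphi$ be the quotient of $R\otimes\Omega_{\rm un}$ by the differential ideal generated by all $\nu-\varphi(\nu)$, $\nu\in N$. Then $E_\varphi/R^+E_\varphi=\Omega$, so $E_\varphi\to E$ is an isomorphism by Lemma 1. Thus $\varphi$ determines $E$.

If $E$ and $E'$ have the same symbol, then $\varphi-\varphi'$ kills the sub-bimodule $N_0$ generated by all $[da,b]$. Since $\Omega^1_{\rm un}/N_0=\Omega^1_{A/k}$, we have $N/N_0=K$. Condition (H) now gives $\varphi=\varphi'$. ∎

**Part 1.** For a cometric $g$, consider the Clifford algebra
$$C_g=(S_n\otimes T_A\Omega^1)\big/\big(\omega\eta+\eta\omega+u\,g(\omega,\eta)\big).$$
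Its reduction modulo $u$ is $\Omega$. As in Chevalley's construction, it acts on $S_n\otimes\Omega$ by $\omega\mapsto\omega\wedge{}-\frac u2\,i_\omega$. The map $x\mapsto x\cdot1$ is the identity modulo $u$, so it is bijective by Lemma 1. Hence $C_g$ is a graded $S_n$-deformation. No projectivity is needed.

Conversely, any graded $S_n$-deformation $C$ has $C^0=A$ and $C^1=\Omega^1$. The anticommutator of two 1-forms lies in $uA$, so it equals $-u\,g(\omega,\eta)$ for a unique cometric $g$. The resulting map $C_g\to C$ is an isomorphism by Lemma 1.

By Theorem B, the $F(C_g)$ therefore represent each isomorphism class of $W_n$-deformations exactly once. In $F(C_g)$, the function $a$ is $a+\varepsilon\,da$ and its differential is $da$. We compute
$$[da,\ b+\varepsilon\,db]=-\varepsilon(da\,db+db\,da)=\theta\,g(da,db).$$
So the symbol is $g$.

**Part 2.** The reduction of $F(C_g)$ modulo $u$ is a flat central extension with symbol $g$. By Lemma 2 there are no other central extensions. The lift to $W_\infty$ is unique by Part 1, since reduction modulo $u$ preserves the symbol.

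**Part 3.** We have $\kappa_g(da,b)=g(da,db)=-\kappa_g(b,da)$, so the cocycle $(0,\kappa_g)$ has symbol $g$. By Part 2, every cocycle with symbol $g$ differs from it by some $(d\delta+\delta d,L_\delta)$.

If $L_\delta=0$ and $d\delta+\delta d=0$, then $\delta$ is a derivation killing $A$ and $dA$, so $\delta=0$. This proves uniqueness.

Finally, $[\![a,\eta]\!]=\delta(a\eta)-a\,\delta\eta-i_{da}\eta$, which gives the cleftness criterion. For $\omega\in\Omega^1$, the expression $\frac12(L_\delta+\kappa_g)(\omega,\eta)$ is (1). ∎

## 5. Proof of Theorem D

Repeated indices are summed. In local coordinates put $G^{ij}=\theta_\alpha g_\alpha^{ij}$ and $D^i=G^{ij}\partial_j$. Up to the sign convention for the Poisson bracket, the left side of (4) is $(D^iG^{jk})p_ip_jp_k$. So (4) reads
$$D^iG^{jk}+D^jG^{ki}+D^kG^{ij}=0.\tag{7}$$
Injectivity of the symbol map is Lemma 2.

### Necessity

Let $E$ be a deformation and let $a\in A$. Put
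$$\gamma=[da,a]=\theta_\beta\, g_\beta(da,da),\qquad J=\theta_\alpha\theta_\beta\,g_\alpha\big(da,\ d\,g_\beta(da,da)\big).$$
Centrality of $R$ gives $[da,\gamma]=J$ and $[d\gamma,a]=J$. Also $d\gamma=-[da,da]$. The Jacobi identity $[[da,da],a]=2[da,[da,a]]$ therefore reads $-J=2J$, so $J=0$.

In coordinates, the terms of $J$ containing second derivatives of $a$ have coefficients symmetric in $\alpha,\beta$, so they cancel. This leaves $J=(D^iG^{jk})\,\partial_ia\,\partial_ja\,\partial_ka$. Every covector is the value of some $da$, so (4) holds.

### Local existence

Assume (7) on an open set $V\subset\mathbb R^m$. Put $A=C^\infty(V)$ and $B=R\otimes A$. The $D^i$ are odd derivations of $B$ that kill $R$.

Let $Y$ be generated by $B$ and elements $\xi^1,\dots,\xi^m$ of degree one, subject to $[\xi^i,b]=D^ib$. This is the smash product of $B$ with a free algebra. It is therefore a free left $B$-module on the words in the $\xi^i$.

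Define a derivation $d:B\to Y$ by the differential of $R$ together with
$$df=(\partial_kf)\,\xi^k+\tfrac12G^{kl}\partial_k\partial_lf\qquad(f\in A).$$
The Leibniz rule follows from $[df,h]=G^{kl}\partial_kf\,\partial_lh$. Put
$$\rho^i(b)=[\xi^i,db]+d(D^ib),\qquad\rho^{ij}=\rho^i(x^j)=[\xi^i,\xi^j]+dG^{ij}.$$
Being an anticommutator of odd derivations, $\rho^i:B\to Y$ is an even derivation. It kills $R$. We show that $E=Y/(\rho^{ij})$ is the required deformation.

We will twice use the following fact. A map $f\mapsto\sum_I(\partial^If)\,y_I$, given by a finite sum with values in a left $A$-module, is zero if it vanishes on polynomials. To see this, apply it to the monomials $x^I$ and induct on $|I|$.

**Step 1: three identities in $Y$.** We claim that for $b\in B$,
$$[\rho^{ij},b]=0,\qquad \rho^i(b)=(\partial_jb)\rho^{ij},\qquad\sum_{\rm cyc}[\xi^i,\rho^{jk}]=\sum_{\rm cyc}(\partial_lG^{jk})\rho^{il},\tag{8}$$
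where the sums run over cyclic permutations of $i,j,k$.

For the first identity it suffices to take $b=f\in A$. Since the $G^{ij}$ anticommute,
$$[[\xi^i,\xi^j],f]=(D^iD^j+D^jD^i)f=(D^iG^{jl}+D^jG^{il})\,\partial_lf .$$
Also $dG^{ij}\in-(\partial_kG^{ij})\xi^k+B$, so $[dG^{ij},f]=(D^lG^{ij})\,\partial_lf$. The sum of the two commutators vanishes by (7).

The second identity holds on polynomials, by the first identity and the derivation property. It then holds on $A$ by the fact above, and on $B$ by $R$-linearity.

For the third, the Jacobi identity removes the terms $[\xi^i,[\xi^j,\xi^k]]$. What remains is
$$\sum_{\rm cyc}[\xi^i,dG^{jk}]=\sum_{\rm cyc}\big(\rho^i(G^{jk})-d(D^iG^{jk})\big).$$
Now apply (7) and the second identity.

**Step 2: $E$ is free over $B$ on the words $\xi^{i_1}\cdots\xi^{i_p}$ with $i_1<\dots<i_p$.** We use Bergman's diamond lemma [B, Thm 1.2].

Choose a homogeneous basis of $B$ containing $1$. Take its other elements as letters, well-ordered and placed before the letters $\xi^1<\dots<\xi^m$. Order words first by the number of $\xi$'s, then by length, then lexicographically. This is a well-order compatible with concatenation.

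The relations of $E$ fall into three families:

- the multiplication table of $B$, with leading words $bb'$;
- the relations $[\xi^i,b]=D^ib$, with leading words $\xi^ib$;
- $r^{ij}=\rho^{ij}$ for $i>j$ and $r^{ii}=\frac12\rho^{ii}$, with leading words $\xi^i\xi^j$.

The diamond lemma says that the irreducible words form a basis if the following holds for each overlap $w$ of two leading words: the two reductions of $w$ differ by a combination of two-sided multiples of relations, each with leading word smaller than $w$.

The first two families present $Y$, and their irreducible words are a basis of $Y$. So a combination of words smaller than $w$ that vanishes in $Y$ already has the required form. We may therefore compute each difference in $Y$.

- For $w=bb'b''$ and $w=\xi^ibb'$, the difference is zero.
- For $w=\xi^i\xi^jb$, it is $\pm r^{ij}b=\pm b\,r^{ij}$ by (8). The last expression has a smaller leading word.
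- For $w=\xi^i\xi^j\xi^k$ with $i\ge j\ge k$, it is $\pm(\xi^ir^{jk}-r^{ij}\xi^k)$. Expand the left side of the third identity in (8). Its terms with leading word $w$ add up to $1$, $2$ or $6$ times $\xi^ir^{jk}-r^{ij}\xi^k$. Its other terms have smaller rearrangements of $w$ as leading words. The right side involves at most two $\xi$'s.

All overlaps are resolved, which proves Step 2.

**Step 3: the differential.** Define a derivation $\bar d:Y\to E$ by $d$ on $B$ and $\bar d\xi^i=0$. It is well defined because it sends $[\xi^i,b]-D^ib$ to $-\rho^i(b)$, which vanishes in $E$ by (8).

The composite $\bar d\,d:B\to E$ is a derivation killing $R$ and the coordinates. On $A$ it has the form $\sum(\partial^If)y_I$, so it is zero.

Hence $\bar d\rho^{ij}=\bar d\,dG^{ij}=0$, and $\bar d$ descends to $E$. Its square is a derivation vanishing on generators, so it is zero. By Step 2, $E$ is an $R$-deformation of $\Omega(V)$, and its symbol is $(g_\alpha)$.

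### Gluing

The construction commutes with restriction, so by Step 2 it defines a sheaf on each chart.

On open subsets of overlaps, Lemma 2 gives unique isomorphisms between these sheaves. Being determined on $R$ and on functions, they commute with restriction and satisfy the cocycle condition. We obtain a sheaf of DGAs $\mathcal E$ on $M$. Each $\mathcal E^p$ is locally free of finite rank as a left $C^\infty_M$-module.

Choose a vector bundle splitting of $\mathcal E\to\Omega_M$. By Lemma 1 on charts, it induces an isomorphism $R\otimes\Omega_M\to\mathcal E$ of sheaves of $R$-modules. So $E=\mathcal E(M)$ is a deformation with the given symbol.

### Flatness

By Lemma 2, it suffices to treat $E=\mathcal E(M)$. The composite $\mathbb R_M\to\mathcal E\to\Omega_M$ is a quasi-isomorphism by the Poincaré lemma. Both $\mathcal E$ and $\Omega_M$ are complexes of fine sheaves. Taking hypercohomology shows that $H(E)\to H(\Omega(M))$ is onto. Exact forms lift to exact elements, so every closed form lifts to a closed element of $E$.

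Write $\Omega(M)=Z\oplus U\oplus dU$ as graded vector spaces, with $dZ=0$ and $d$ injective on $U$. Lift $Z$ to closed elements, lift $U$ arbitrarily, and lift $dU$ by applying $d$ to the lift of $U$. This section commutes with $d$. ∎

## 6. Consequences and examples

**Flatness does not single out the Levi-Civita connection.** The summaries in [M, M2] associate flat extensions with the Levi-Civita case, while the precise statements there also assume a condition on $\delta^2$. Theorems A and C show that on a manifold flatness is automatic, and the condition on $\delta^2$ alone is responsible.

In fact, on a pseudo-Riemannian manifold, the covariant derivatives on $\Omega^1$ that come from flat cleft cocycles with symbol $g$ are exactly
$$\nabla^{LC}_\omega\eta+P(\omega\eta),\qquad P:\Omega^2\to\Omega^1\ \text{any tensor}.$$
Indeed, two codifferentials for $g$ differ by an $A$-linear map, so their brackets differ by a skew tensor. By (6), every skew tensor occurs.

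**Degenerate cometrics.** The Grushin cometric $\partial_x^2+x^2\partial_y^2$ on $\mathbb R^2$ has a flat cleft extension, given by $\delta_0$. It has no Levi-Civita covariant derivative, because $[\partial_x,x^2\partial_y]\notin\mathcal F_g$. The same is true of every sub-Riemannian structure on a non-integrable distribution.

By contrast, let $g=f g_0$ with $g_0$ nondegenerate and $f$ any smooth function. Then $\mathcal F_g=f\cdot\mathrm{Vect}(M)$ is involutive. So a smooth Levi-Civita covariant derivative exists across the zeros of $f$.

**Killing tensors.** If $g$ is nondegenerate, Theorem D identifies the two-fold central extensions having first symbol $g$ with the Killing 2-tensors of $g$. For example, Carter's quadratic first integral [C] gives a two-fold extension of the forms on Kerr spacetime.

**Singular algebras have extensions with no cleft cocycle.** Take the Kähler forms of $A=k[x,y]/(x,y)^2$, with $g(dx,dx)=y$ and $g(dy,\cdot)=0$. Since $x\,dx=0$, a codifferential would satisfy $0=x\,\delta(dx)+y$, which is impossible. Theorem C still gives a unique extension with this symbol, to all orders in $d\theta$.

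**Condition (H) is needed, and lifting to $W_1$ is stronger than flatness.** Let $A=\mathbb R[s^{\pm1},t^{\pm1}]$ and $\Omega=A\oplus Ae$, with $da=(s\partial_s+\alpha t\partial_t)(a)\,e$ for an irrational $\alpha$. This DGA is of classical type.

Let $\Delta=t\partial_t$ act on coefficients. Then $(\Delta,0)$ is a cleft cocycle with zero symbol. It is flat, since $\Delta=d\delta+\delta d$ for
$$\delta e=0,\qquad\delta(s^mt^ne)=\frac{n}{m+\alpha n}\,s^mt^n\quad\big((m,n)\neq(0,0)\big).$$
In the extension, $t^{-1}dt-\alpha s^{-1}ds=\theta/2$, so the extension is nontrivial. A lift to $W_1$ would have zero symbol and would be trivial by Theorem C(1). Hence there is no lift. By Theorem B, this flat cleft extension does not come from any solution of (2).

We do not know whether the projectivity hypothesis in Theorem A(3) can be removed.
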